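\documentclass[rmp,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ph}{\widehat\varphi}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Microscopic and structural relaxation of sound in simple liquids: exact results in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inelastic scattering spectra of liquid metals are commonly described by a memory function with a fast, microscopic decay and a slow, structural one. The fits attribute most of the positive dispersion of sound to the fast decay, but the two weights are adjustable parameters. We derive the collective memory functions of a simple liquid at finite wavevector in the limit of large spatial dimension, where no closure approximation is needed. The transverse one is the single particle memory function times an explicit form factor. The longitudinal one combines the same function with a virial correlation whose weight never exceeds one third.

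We then compute the structural plateau at the dynamical transition, where the two timescales separate. For every convex repulsive potential, structural relaxation carries at most $1/e$ of the shear relaxation strength, and this constant is optimal. Its share of the longitudinal strength decreases with the wavevector and is always less than $1/2$. No constant below $4/(3e)\simeq0.49$ can replace $1/2$. Corrections in three dimensions are not estimated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In most liquid metals, sound with a wavelength of a few nanometers travels faster than ultrasound, often by twenty per cent or so. This positive dispersion shows that some relaxation process fails to keep up with the wave. The traditional candidate is the structural relaxation, whose arrest makes the liquid respond as a solid. The other candidate is a much faster process, which is present in the glass as well.

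\subsection{Historical background}

Two viscous timescales were first identified in simulations of the Lennard-Jones fluid \cite{lev}, and later in inelastic X-ray scattering from lithium \cite{li}. The review of \citet{srs} organizes the data on liquid metals around a memory function of the form
\be
M_L(Q,t)=\Delta_L^2(Q)\left[(1-\alpha(Q))\,e^{-t/\tau_\mu(Q)}+\alpha(Q)\,e^{-t/\tau_\alpha(Q)}\right]+M_{th}(Q,t),
\label{ansatz}
\ee
where $\mu$, $\alpha$ and $th$ label the microscopic, structural and thermal channels. Its conclusion is that the microscopic channel dominates. In potassium, for example, the structural one explains about a tenth of the dispersion \cite{mon}. The authors argue that $\alpha(Q)$ should be small and should decrease with $Q$. They also warn that exponential fits overestimate the fast strength. They leave open both the origin of the effect and the link between collective and single particle memory.

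Support for this picture has come from harmonic simulations of glasses \cite{ruo} and from mode coupling theory \cite{gm,chong}. Other descriptions use generalized collective modes \cite{bryk} or truncated continued fractions \cite{mok}, while the onset of shear rigidity is still proposed as the mechanism \cite{tb}. All of them rely on a closure, a model or simulation input, and we know of no general bound on the structural share.

The equations of a dense liquid do close when the dimension $d$ is large. This was shown for the statics by \citet{fp} and for the dynamics by \citet{mkz}. The resulting dynamical mean field theory has since been rederived, extended out of equilibrium and solved numerically \cite{kmz,amz,liu,msz}. It gives the motion of one particle and the response to uniform stress or strain \cite{yz,ruyz,puz}. The wavevector scale $\sqrt d$ used below appears in the mode coupling study of \citet{ss}, but to our knowledge the mean field solution has not been extended to sound at these wavevectors.

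\subsection{Why this paper}

We carry out that extension and use it to bound the structural share for a whole class of potentials. The main results are the memory functions (\ref{MT}) and (\ref{ML}), the plateau (\ref{Winf}), and the inequalities (\ref{boundT}) and (\ref{boundL}).

Section \ref{sec_bg} fixes the notation and states what we take from earlier work. Section \ref{sec_coll} derives the collective memory functions and checks them against sum rules and thermodynamics. Section \ref{sec_rel} computes the plateau and proves the bounds. Section \ref{sec_sum} discusses the consequences and the limits of the results.

\section{Theoretical background}\label{sec_bg}

\subsection{Some basic definitions}

We consider $N$ particles of mass $m$ at number density $\rho$, obeying Newton's equations with a pair potential $V(r)$ of range $\ell$. We set
\be
V(r)=k_BT\,v(h),\qquad h=d\left(\frac r\ell-1\right),\qquad \ph=\frac{\rho V_d\ell^d}{d},\qquad q=\frac{Q\ell}{\sqrt d},
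\ee
where $V_d$ is the volume of the unit ball. Energies are measured in units of $k_BT$, and times in units of $(\ell/d)\sqrt{m/k_BT}$. The limit $d\to\infty$ is taken after $N\to\infty$, at fixed $v$, $\ph$, $q$ and $t$.

A particle has $d\,\ph\,e^{h-v(h)}dh$ neighbors with gap in $dh$. We call such a pair a bond, write $F=-v'$ for its force, and define the unnormalized average
\be
\av{\phi}_0=\ph\int dh\,e^{h-v(h)}\phi(h).
\ee
Integration by parts gives
\be
p\equiv\av F_0=\ph\int dh\,e^h(1-e^{-v}),\qquad \av{v''}_0=\av{F^2}_0+p .
\label{pdef}
\ee
The pressure is $\rho k_BT(1+dp/2)$, and we assume $0<p<\infty$.

Let $\psi$, $C_T$ and $C_L$ be the normalized autocorrelations of the velocity and of the transverse and longitudinal currents. Their memory functions are defined through Laplace transforms:
\be
\tilde\psi=\frac1{s+\tilde K},\qquad \tilde C_T=\frac1{s+\tilde M_T},\qquad \tilde C_L=\frac1{s+\omega_0^2/s+\tilde M_L},
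\label{defs}
\ee
where $\omega_0^2=k_BTQ^2/mS(Q)$. As in Eq.~(\ref{ansatz}), $M_L$ includes the thermal channel. The dynamic structure factor is $S(Q,\omega)=S(Q)\,\omega_0^2\,\mathrm{Re}\,\tilde C_L(i\omega)/\pi\omega^2$.

\subsection{The high dimensional limit}

We use three properties of the limit from the literature \cite{fp,mkz,amz,liu,puz}.
\begin{enumerate}
\item[(i)] Only tree diagrams survive in the virial expansion, whether it is written for positions or for whole trajectories.
\item[(ii)] Sums over the $O(d)$ neighbors of a particle are self-averaging. Constraining a finite number of Cartesian components changes the motion of the others only at subleading order.
\item[(iii)] In an arrested state, the long time limit of the dynamics is the restricted equilibrium described by the Franz--Parisi free energy.
\end{enumerate}
Our derivations have the status customary in that literature. They keep the leading order in $d$, exchange the limit $d\to\infty$ with linear response, and contain no further approximation. They are not a mathematical proof that the limit exists. The inequalities of section \ref{sec_rel} are proved rigorously from the resulting formulas.

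\subsection{Single particle dynamics}

The known result for $K$ is \cite{mkz,liu}
\be
K(t)=\av{F(h(t))F(h(0))}_0,\qquad h(t)=h(0)+w(t)+2\int_0^t(t-t')\psi(t')dt',
\label{K}
\ee
\be
\ddot w=2F(h(t))-\int_0^tK(t-t')\dot w(t')dt'+\eta(t).
\ee
Here $\eta$ is a Gaussian noise of covariance $2K$, $w(0)=0$, and $\dot w(0)$ is Gaussian of variance 2. Equation (\ref{K}) includes the average over both. In particular, $K(0)=\av{F^2}_0$ is the squared Einstein frequency, and $\ddot K(0)=-2\av{v''^2}_0$.

The long time limit involves a smoothed Boltzmann factor and its logarithmic derivatives:
\be
g_\Delta(h)=\int\frac{dy}{\sqrt{2\pi\Delta}}\,e^{-(y-h-\Delta/2)^2/2\Delta}\,e^{-v(y)},\qquad F_\Delta=(\ln g_\Delta)',\qquad k_\Delta=-F_\Delta' .
\ee
We write $\av\phi_\Delta=\ph\int dh\,e^hg_\Delta\phi$, omit the subscripts when no confusion can arise, and put
\be
I(\Delta)=\av{F^2}_\Delta,\qquad J(\Delta)=\av{k^2}_\Delta .
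\ee
The plateau $K_\infty$ of $K(t)$ is given by
\be
K_\infty=I(\Delta),\qquad \Delta\,I(\Delta)=2,
\label{plateau}
\ee
where $\Delta/2$ is the variance of one coordinate in its cage, in units of $(\ell/d)^2$.

A solution first appears at the dynamical transition $\ph_d$, at the point $\Delta_c$ where $\Delta I(\Delta)$ is maximal. As $\ph\to\ph_d$ from the liquid side, the memory function decays in two steps whose timescales separate without limit, and the intermediate plateau tends to $I(\Delta_c)$. This gives a definition of the structural strength that does not depend on any fitting function.

\section{Collective dynamics at finite wavevector}\label{sec_coll}

\subsection{Separation of the longitudinal coordinate}

We take the $z$ axis along $\mathbf Q$ and put $x_i=\sqrt d\,z_i/\ell$, so that $Qz_i=qx_i$. Let $h^\perp_{ij}$ be the gap computed from the other $d-1$ coordinates, and let $x_{ij}=x_i-x_j$. Expanding the distance gives
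\be
h_{ij}=h_{ij}^\perp+\tfrac12x_{ij}^2+O(1/d).
\label{gap}
\ee
The volume element of a partner particle then becomes
\be
\rho\,d\mathbf r\;\to\;d\,\ph\,e^{h^\perp}dh^\perp\frac{dx}{\sqrt{2\pi}}=d\,\ph\,e^hdh\;\frac{e^{-x^2/2}dx}{\sqrt{2\pi}} .
\label{measure}
\ee
Thus the projection $x$ of a bond is a standard Gaussian variable, independent of its gap. We denote its average by an overline and write
\be
E=\overline{e^{iqx}}=e^{-q^2/2}.
\ee

In these units the kinetic energy along $z$ is $\frac d2\sum_i\dot x_i^2$, and the equation of motion is
\be
\ddot x_i=\frac1dR_i,\qquad R_i=\sum_{j\ne i}x_{ij}F_{ij}.
\label{eom}
\ee
The $x_i$ behave as heavy coordinates. Their thermal velocities are $O(d^{-1/2})$, and by (ii) so are the fluctuations of $R_i/d$. A weak external acceleration $\epsilon(t)e^{iqx}$ therefore produces a deterministic flow, in which particle $i$ is displaced by $u(t)e^{iqx_i}$. The other $d-1$ coordinates form a bath driven by this flow.

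\subsection{The Langevin equation}

Call \emph{clamped} the system in which all the $x_i$ are held fixed. Let $\mathcal F$ be its free energy and $\delta R_i$ the fluctuation of $R_i$ at fixed $\{x_j\}$. For prescribed small displacements with $u_j(0)=0$, the Kubo formula for the bath gives the change of the mean force on particle $i$ as
\be
-\sum_j\frac{\partial^2\mathcal F}{\partial x_i\partial x_j}u_j(t)-\sum_j\int_0^t\av{\delta R_i(t-t')\,\delta R_j(0)}_{cl}\,\dot u_j(t')\,dt' .
\label{kubo}
\ee

By (i), $\mathcal F$ reduces to its second virial term. According to Eqs.~(\ref{pdef}) and (\ref{measure}), a relative density modulation $\delta n$ of wavenumber $q$ costs $\frac12dpE\,\delta n^2$ per particle. Adding the ideal entropy of the $x_i$ gives $1/S(Q)=1+dpE$, so that
\be
\omega_0^2=p\,q^2E
\ee
to leading order. Since $\delta n=-iqu\,e^{iqx}$, the first term of Eq.~(\ref{kubo}) is $-d\,\omega_0^2u\,e^{iqx_i}$. Projecting Eq.~(\ref{eom}) on the plane wave, we obtain
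\be
\ddot u+\omega_0^2u+\int_0^tM_L(q,t-t')\dot u(t')dt'=\epsilon(t),\qquad
M_L=\frac1{Nd}\sum_{i,j}\av{e^{-iqx_{ij}}\delta R_i(t)\,\delta R_j(0)}_{cl}.
\label{lang}
\ee
The fluctuation-dissipation theorem for the whole liquid identifies the response of $\dot u$ to $\epsilon$ with $\tilde C_L$. Hence $M_L$ is the function defined in Eq.~(\ref{defs}).

For a transverse wave we clamp a second coordinate $y$, scaled like $x$, and replace $x_{ij}$ by $y_{ij}$ in $R_i$. The static term then vanishes, because a shear leaves the density unchanged. The identification of projected with clamped dynamics is the collective counterpart of the argument given by \citet{liu} for one component of one particle.

\subsection{Collective memory functions}

Both memory functions are clamped autocorrelations of bond sums of the form
\be
\Psi_\chi=\frac1{\sqrt{Nd}}\sum_{i\ne j}\chi_{ij}\,e^{-iqx_i}F_{ij},
\ee
with $\chi_{ij}=x_{ij}$ or $y_{ij}$. We also need the local virial, $\chi_{ij}=1$. The unordered pair $\{i,j\}$ enters with the weight $e^{-iqx_i}\varpi$, where $\varpi=\chi_{ij}+\chi_{ji}e^{iqx_{ij}}$.

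In the clamped dynamics, Eq.~(\ref{gap}) shows that a pair depends on $x_{ij}$ and $y_{ij}$ only through a constant shift of its gap. The change of variable in Eq.~(\ref{measure}) absorbs this shift. Every link of a tree diagram therefore carries its own Gaussian pair $(x,y)$, independent of all the gap histories.

A diagram for the autocorrelation of $\Psi_\chi$ has two marked links, one for the force at time $0$ and one for the force at time $t$. There are two cases.
\begin{itemize}
\item The marked links coincide. Each bond is shared by two particles, so by Eq.~(\ref{K}) these diagrams sum to $\frac12\overline{|\varpi|^2}K(t)$.
\item The marked links differ. A unique path joins them, and each is attached to it by one end. Its other end carries only a subtree whose weight does not depend on position. The two Gaussian averages thus give $|\overline\varpi|^2$. The path contributes a function $\Lambda(q,t)$ that does not depend on $\chi$.
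\end{itemize}
We must also subtract the mean of $\Psi_\chi$ at fixed clamped coordinates. That mean is linear in the density modulation, with a coefficient proportional to $\overline\varpi$, so the subtraction only redefines $\Lambda$. Hence
\be
\av{\delta\Psi_\chi(t)\,\delta\Psi^*_\chi(0)}_{cl}=\tfrac12\overline{|\varpi|^2}\,K(t)+|\overline\varpi|^2\Lambda(q,t).
\label{key}
\ee
The Gaussian averages are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\varpi$ & $\frac12\overline{|\varpi|^2}$ & $\overline\varpi$\\
\hline
transverse & $y(1-e^{iqx})$ & $1-E$ & $0$\\
longitudinal & $x(1-e^{iqx})$ & $1-E+q^2E$ & $-iqE$\\
virial & $1+e^{iqx}$ & $1+E$ & $1+E$\\
\hline
\end{tabular}
\end{center}

We write the virial autocorrelation as $(1+E)W(q,t)$, so that $W=K+(1+E)\Lambda$. Eliminating $\Lambda$ gives
\begin{align}
M_T(q,t)&=(1-E)\,K(t),\label{MT}\\
M_L(q,t)&=(f-b)\,K(t)+b\,W(q,t),\label{ML}
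\end{align}
with the potential-independent form factors
\be
f=1-E+q^2E,\qquad b=\frac{q^2E^2}{1+E}.
\ee
Their ratio is
\be
\frac fb=\left(1+e^{q^2/2}\right)\left(1+\frac{e^{q^2/2}-1}{q^2}\right).
\label{ratio}
\ee
Both factors increase with $q$. The weight $b/f$ of the virial channel therefore decreases from $1/3$ at $q=0$. It is below $5\%$ at $q=2$ and about $0.1\%$ at $q=3$.

At equal times, $W$ is obtained by differentiating the second virial term of $\mathcal F$ twice with respect to a source coupled to the bond forces. This yields only the single bond term. Thus $\Lambda(q,0)=0$, and
\be
W(q,0)=K(0),\qquad M_L(q,0)=fK(0).
\label{initial}
\ee

Equation (\ref{MT}) fixes the entire transverse spectrum in terms of the velocity autocorrelation:
\be
\tilde C_T(q,s)=\frac{\tilde\psi(s)}{1-E+E\,s\,\tilde\psi(s)} .
\ee
Since $W$ is an autocorrelation, $\mathrm{Re}\,\tilde W(q,i\omega)\ge0$. The single particle friction therefore sets a floor for the longitudinal damping at all $q$ and $\omega$:
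\be
\mathrm{Re}\,\tilde M_L(q,i\omega)\ge(f-b)\,\mathrm{Re}\,\tilde K(i\omega).
\label{floor}
\ee

\subsection{The virial channel}

The function $W$ is determined by a linear problem whose coefficients belong to the homogeneous theory. Shift each gap by $\theta_i+\theta_j$, with $\theta_i=\theta(t)e^{iqx_i}$. By the Kubo formula, the mean bond force changes by $-(p+s\tilde W)(\tilde\theta_i+\tilde\theta_j)$.

The homogeneous equations of \citet{amz} express the friction and noise kernels $\mathcal M$ of a particle as an average over its bonds. With a gap shift $\theta$ we write them as $\mathcal M=\mathcal R[\mathcal M,\theta]$, and we write the mean bond force as $\mathcal P[\mathcal M,\theta]$. A bond depends symmetrically on its two ends, so to first order it sees the mean of their kernels. Averaging over one end gives
\be
\delta\mathcal M=Z\,(\mathcal R_{\mathcal M}\,\delta\mathcal M+2\mathcal R_\theta\,\theta),\qquad Z=\tfrac12(1+E),
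\ee
where subscripts denote functional derivatives at equilibrium. Therefore
\be
p+s\tilde W=-\mathcal P_\theta-Z\,\mathcal P_{\mathcal M}\,(1-Z\mathcal R_{\mathcal M})^{-1}\mathcal R_\theta .
\label{ladder}
\ee
We do not solve this equation at all frequencies. The bounds below need only the initial value of $W$ and its plateau, and both are available in closed form.

\subsection{Spectral moments and hydrodynamics}

Three checks can be made without using the clamped dynamics.

First, the exact second moment of the longitudinal current is the plane wave average of the Hessian. Using Eq.~(\ref{pdef}),
\be
\overline{\av{(v''x^2+v')(1-\cos qx)}_0}=(K(0)+p)f-p(1-E)=\omega_0^2+fK(0),
\ee
in agreement with Eq.~(\ref{initial}). The transverse moment is $(1-E)K(0)$ in the same way.

Second, to leading order the fourth moment of a current is the squared norm of the Hessian applied to the plane wave. At each particle this vector is a sum over independent bonds. Its mean gives the square of the second moment, and its variance is $\av{v''^2}_0\overline{|\varpi|^2}$. Hence $\ddot M_T(q,0)=(1-E)\ddot K(0)$ and $\ddot M_L(q,0)=f\ddot K(0)$. The first relation confirms Eq.~(\ref{MT}). The second agrees with Eq.~(\ref{ML}), because the time derivative of the virial also has only a single bond variance, which gives $\ddot W(q,0)=\ddot K(0)$.

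Third, as $q\to0$ the virial retains its projection on the conserved energy. The covariance of $\sum_{i<j}F_{ij}$ with the energy is $\frac12Nd\av{Fv}_0$, and the energy variance is $\frac12Nd(1+\av{v^2}_0)$. With $b\simeq q^2/2$, Eq.~(\ref{ML}) then predicts
\be
c_s^2-c_t^2=\frac{d\,k_BT}{2m}\,\frac{\av{Fv}_0^2}{1+\av{v^2}_0}
\ee
for the adiabatic and isothermal velocities. This equals the thermodynamic expression $T(\partial P/\partial T)_\rho^2/m\rho^2c_V$, since $(\partial P/\partial T)_\rho=\frac d2\rho k_B(p-\av v_0)=\frac d2\rho k_B\av{Fv}_0$. The thermal channel of Eq.~(\ref{ansatz}) thus belongs to $W$.

\subsection{The kinetic regime}

In physical units the self diffusion coefficient is $D=k_BT/m\tilde K(0)$. Equation (\ref{MT}) gives the generalized shear viscosity
\be
\eta(Q)=\frac{\rho k_BT}{DQ^2}\left(1-e^{-Q^2\ell^2/2d}\right),
\ee
which extends to finite $Q$ the Stokes--Einstein relation of \citet{mkz}.

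The integrated decay time of the density is $\tau(Q)=\pi S(Q,0)/S(Q)=\tilde M_L(q,0)/\omega_0^2$. By Eq.~(\ref{ML}),
\be
\frac1{\tau(Q)}=\frac{DQ^2}{S(Q)}\left[f-b+b\,\frac{\tilde W(q,0)}{\tilde K(0)}\right]^{-1}.
\label{width}
\ee
At small $q$ the last term dominates, because $W$ then decays only through heat conduction. When that term is negligible, the width is $DQ^2/S(Q)f$.

The factor $f$ is the large $d$ limit of the average of $d\,\hat r_z^2(1-\cos Q\ell\hat r_z)$ over bond directions. In three dimensions this average is $1-j_0(Q\ell)+2j_2(Q\ell)$. It is the factor found in the short time theory of \citet{hb} and in the extended heat mode of Enskog theory \cite{coh}. Equation (\ref{width}) shows that in high dimension this form of the width does not require hard spheres, and that it involves the true diffusion coefficient.

\section{Structural and microscopic relaxation}\label{sec_rel}

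We define the structural shares
\be
\alpha_T=\frac{M_T(q,\infty)}{M_T(q,0)}=\frac{K_\infty}{K(0)},\qquad \alpha_L(q)=\frac{M_L(q,\infty)}{M_L(q,0)},
\ee
where $\infty$ denotes the plateau at the dynamical transition.

In this section $v$ is convex and non-increasing, with $p$ and $K(0)$ finite. This class contains harmonic and Hertzian spheres and the repulsive part of the Lennard-Jones potential. It also contains $v\propto e^{-\lambda h}$ with $\lambda>1$, the high dimensional form of inverse power and screened Coulomb repulsions. For hard spheres $K(0)$ is infinite and both shares vanish.

\subsection{Some basic identities}

For $0\le\Delta'<\Delta$ and $\delta=\Delta-\Delta'$, consider the probability density
\be
\pi(y|h)=\frac{g_{\Delta'}(y)}{g_\Delta(h)}\,\frac{e^{-(y-h-\delta/2)^2/2\delta}}{\sqrt{2\pi\delta}} .
\ee
Integration over $h$ with the weight $e^hg_\Delta(h)$ gives $e^yg_{\Delta'}(y)$. Therefore $\av{\mathbb E_\pi\phi}_\Delta=\av\phi_{\Delta'}$. Differentiating $g_\Delta$ once and twice gives
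\be
F_\Delta=\mathbb E_\pi F_{\Delta'},\qquad \mathrm{Var}_\pi\,y=\delta\,(1-\delta k_\Delta).
\label{cond}
\ee
Convolution preserves log-concavity \cite{pre}, so $k_\Delta\ge0$. Taking $\Delta'=0$ in Eq.~(\ref{cond}) and using Jensen's inequality, we find
\be
F_\Delta\ge0,\qquad 0\le k_\Delta<1/\Delta,\qquad I(\Delta)\le K(0).
\label{range}
\ee

For $\Delta'>0$ the Fisher information of $\pi$ is $\mathbb E_\pi k_{\Delta'}+1/\delta$. The Cram\'er--Rao inequality and Eq.~(\ref{cond}) then give $\mathbb E_\pi k_{\Delta'}\ge k_\Delta/(1-\delta k_\Delta)$. Jensen's inequality for the cube yields
\be
\av{k^3}_{\Delta'}\ge\left\langle\frac{k^3}{(1-\delta k)^3}\right\rangle_\Delta .
\label{cube}
\ee

For $\Delta>0$ the integrations by parts below have no boundary terms. Indeed, monotonicity and $p<\infty$ imply $1-e^{-v}=O(e^{-h})$, so $F_\Delta$ and its derivatives are $O(e^{-h})$ as $h\to+\infty$. As $h\to-\infty$, the weight is at most $e^h$ and $F_\Delta$ grows at most linearly. The derivatives of $k_\Delta$ are bounded, being proportional to cumulants of a log-concave law of variance at most $\Delta$.

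Let $\cL\phi=\phi''+(1+F)\phi'$. Then $\av{\phi_1\cL\phi_2}=-\av{\phi_1'\phi_2'}$ and $(\cL\phi)'=\cL\phi'-k\phi'$. Together they give the Bochner identity
\be
\av{(\cL\phi)^2}=\av{\phi''^2}+\av{k\phi'^2}.
\label{boch}
\ee
From $\partial_\Delta g=\frac12(g''+g')$ we have
\be
\partial_\Delta F=\tfrac12F''+(F+\tfrac12)F',\qquad \frac{d}{d\Delta}\av\phi=\av{\partial_\Delta\phi+\tfrac12(\phi''+\phi')}.
\ee
We apply the last formula to $\phi=F^2$ and to $\phi=k^2$. With dots for $d/d\Delta$,
\begin{align}
\dot I&=\av{2F\cL F+k^2}=-J,\label{I1}\\
\ddot I&=-\av{2k\cL k+k'^2-2k^3}=\av{k'^2}+2\av{k^3}=\av{(\cL F)^2}+\av{k^3}.\label{I2}
\end{align}
The last equality is Eq.~(\ref{boch}) with $\phi=F$. By Eq.~(\ref{I1}), the transition is characterized by
\be
\Delta_cJ=I,\qquad \Delta_cI=2 .
\label{crit}
\ee

\subsection{The plateau of the collective memory function}

Equation (\ref{plateau}) gives the plateau of $K$, and it remains to find that of $W$. In an arrested state we apply the static shifts $\theta_i=\sqrt2\,\theta\cos qx_i$ to the clamped system. The second derivative of the restricted free energy $\mathcal F_g$ is the Born term minus the variance of the virial within the state:
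\be
\frac1{Nd}\frac{d^2\mathcal F_g}{d\theta^2}=(1+E)\left[\av{v''}_0-W(q,0)+W_\infty\right]=(1+E)(p+W_\infty).
\label{Fg}
\ee

By (iii), $-\mathcal F_g/Nd$ is, up to a constant, the stationary value of the Franz--Parisi functional \cite{ruyz,puz}. This consists of an entropy for each particle and a virial term for each bond:
\be
\Phi=\tfrac12\left[\ln A_i+\frac{B_i}{A_i}\right]_{\rm sites}+\tfrac12\Big[\Gamma(A_i+A_j,\,B_i+B_j,\,\theta_i+\theta_j)\Big]_{\rm bonds},
\ee
\be
\Gamma(A,B,\theta)=\ph\int dh\,e^h\,g_B(h)\ln g_A(h+\theta).
\ee
Here $A_i$ is the thermal variance in the cage, and $B_i$ is the variance of the offset between the cage center and the reference configuration. The brackets are averages over $x_i$ and over the Gaussian $x_{ij}$. The only change from the homogeneous case is that $A_i$ and $B_i$ may depend on $x_i$.

We evaluate the derivatives of $\Gamma$ at $A=B=\Delta$, $\theta=0$. Put $\nu=\partial_\Delta\ln g=\frac12\cL\ln g$. Integration by parts, with Eqs.~(\ref{boch}) and (\ref{I1}), gives
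\begin{gather}
\Gamma_A=0,\qquad \Gamma_B=-\tfrac12I,\qquad \Gamma_{\theta\theta}=-\av k=-(I+p),\nonumber\\
\Gamma_{\theta B}=-\Gamma_{\theta A}=\av{\nu F}=\tfrac12\av{kF},\\
\Gamma_{AB}=-\Gamma_{AA}=\av{\nu^2}=\tfrac14\left(J+\av{kF^2}\right),\qquad \Gamma_{BB}=\tfrac12J-\av{\nu^2}.\nonumber
\end{gather}
We used the fact that $\av F_\Delta=p$ for all $\Delta$. The uniform stationary point is $A_i=B_i=\Delta/2=1/I$, which reproduces Eq.~(\ref{plateau}).

To first order, $A_i$ and $B_i$ acquire the same modulation $\sqrt2\cos qx_i$, with amplitudes $\delta A$ and $\delta B$. The square of this modulation averages to 1 on a site. The square of its sum over the two ends of a bond averages to $2(1+E)$. With $\delta C=\delta B-\delta A$, the second variation is
\be
\delta^2\Phi=\tfrac12I^2(\delta C^2-\delta B^2)+(1+E)\left[-(I+p)\theta^2+\av{kF}\theta\,\delta C-\av{\nu^2}\delta C^2+\tfrac12J\,\delta B^2\right].
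\ee
The amplitude $\delta B$ decouples. Eliminating $\delta C$ and comparing with Eq.~(\ref{Fg}), we obtain
\be
W_\infty(q)=I+X(q),\qquad X(q)=\frac{(1+E)\av{kF}^2}{2I^2-(1+E)\left(J+\av{kF^2}\right)} .
\label{Winf}
\ee

At the transition, Eq.~(\ref{crit}) gives $I^2-J-\av{kF^2}=\av{(1/\Delta_c-k)F^2}$, which is positive by Eq.~(\ref{range}). Hence $X(q)$ is positive and decreases with $q$. The longitudinal share is
\be
\alpha_L(q)=\frac{1}{K(0)}\left[I+\frac bf\,X(q)\right].
\label{aL}
\ee
By Eq.~(\ref{ratio}) it decreases monotonically with $q$, towards $\alpha_T$.

\subsection{The shear and single particle share}

\emph{For every potential in the class considered,}
\be
\alpha_T\le 1/e .
\label{boundT}
\ee

To prove this, expand $\av{(\cL F+rF)^2}\ge0$ and use Eqs.~(\ref{I1}) and (\ref{I2}). For every real $r$,
\be
\ddot I+2r\dot I+r^2I\ge\av{k^3}\ge0 .
\label{ode}
\ee
Thus $e^{r\Delta}I(\Delta)$ is convex. For $r=1/\Delta_c$ it is stationary at $\Delta_c$, by Eq.~(\ref{crit}), and so has its minimum there. Letting $\Delta\to0$ and using Eq.~(\ref{range}), we find $K(0)\ge e\,I(\Delta_c)$, which is the claim.

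Inequality (\ref{ode}) says in particular that $I$ is log-convex. For probability densities on the line, log-convexity of the Fisher information along the heat flow is due to \citet{lnw}, and a related result for log-concave densities to \citet{tos}. Our weight $e^hg_\Delta$ is not normalizable, which is why we have given a direct proof by the same kind of integrations by parts.

\subsection{The longitudinal share}

\emph{For every potential in the class considered and every $q>0$,}
\be
\alpha_L(q)<1/2 .
\label{boundL}
\ee

Unlabeled averages, and $I$, now refer to $\Delta_c$. The Cauchy--Schwarz inequality gives
\be
X(q)\le X(0)=\frac{\av{kF}^2}{\av{(1/\Delta_c-k)F^2}}\le Y\equiv\left\langle\frac{\Delta_ck^2}{1-\Delta_ck}\right\rangle .
\ee
Since $b/f\le1/3$, it is enough to show that
\be
K(0)>2I+\tfrac23Y .
\label{goal}
\ee

For $0<\xi\le1$ define
\be
U(\xi)=\frac{I(\xi\Delta_c)}{I},\qquad \Theta(\xi)=\frac{\Delta_c^2}{I}\left\langle\frac{k^3}{[1-(1-\xi)\Delta_ck]^3}\right\rangle .
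\ee
Then $U(1)=1$ and $U'(1)=-1$, while $\Theta$ is non-negative and non-increasing. Equations (\ref{cube}), (\ref{I2}) and (\ref{ode}) give
\be
(e^\xi U)''\ge e^\xi\Theta,\qquad U''\ge2\Theta .
\label{two}
\ee
For $0\le\kappa<1$ one has $\int_0^1\xi\,(1-\kappa+\kappa\xi)^{-3}d\xi=1/[2(1-\kappa)]$. Taking $\kappa=\Delta_ck$ and using $\Delta_cJ=I$, we get
\be
\int_0^1\xi\,\Theta\,d\xi=\frac12\left(\frac YI-1\right).
\label{intTheta}
\ee

We use the first inequality in (\ref{two}) on $[\xi_0,1]$ and the second on $(0,\xi_0]$. The function $H=e^\xi U$ satisfies $H(1)=e$ and $H'(1)=0$, so
\be
H'(\xi_0)\le-\int_{\xi_0}^1e^\xi\Theta\,d\xi,\qquad H(\xi_0)\ge e+\int_{\xi_0}^1(\xi-\xi_0)e^\xi\Theta\,d\xi .
\ee
Taylor's formula on $(0,\xi_0]$ gives
\be
\frac{K(0)}I\ge U(0^+)\ge e^{-\xi_0}\left[(1+\xi_0)H(\xi_0)-\xi_0H'(\xi_0)\right]+\int_0^{\xi_0}2\xi\,\Theta\,d\xi .
\ee
We choose $\xi_0=1/5$ and write $\zeta=\xi-1/5$. The last two formulas combine into
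\be
\frac{K(0)}I\ge\frac65e^{4/5}+\int_0^1G\,\Theta\,d\xi,\qquad
G(\xi)=\begin{cases}2\xi,&\xi\le1/5,\\ \left(\frac15+\frac65\zeta\right)e^\zeta,&\xi>1/5.\end{cases}
\label{Gineq}
\ee
The constant is $\frac65e^{4/5}=2.670\ldots>\frac83$.

Next consider the primitive $\int_0^\xi(G-\frac43\xi')\,d\xi'$. For $\xi\le1/5$ it equals $\xi^2/3$. For larger $\xi$, the bound $e^\zeta\ge1+\zeta$ gives $G-\frac43\xi\ge-\frac1{15}+\frac65\zeta^2$, so the primitive is at least
\be
\frac1{75}-\frac\zeta{15}+\frac25\zeta^3\ge\frac1{75}-\frac{2}{45\sqrt{18}}>0 .
\ee
A non-negative, non-increasing function is a positive superposition of indicators of intervals $(0,\xi)$. Therefore $\int G\,\Theta\ge\frac43\int\xi\,\Theta$. Equations (\ref{intTheta}) and (\ref{Gineq}) now give
\be
\frac{K(0)}I>\frac83+\frac23\left(\frac YI-1\right)=2+\frac23\,\frac YI .
\ee
This is Eq.~(\ref{goal}), and the proof is complete.

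\subsection{Optimality of the constants}

\emph{Over the class considered, the supremum of $\alpha_T$ is $1/e$, and that of $\alpha_L$ is at least $4/(3e)$.}

Let $r(\Delta)=J/I=-d\ln I/d\Delta$. It is non-increasing, since $I$ is log-convex. Integrating $(e^hgF^2)'$ over $h$ gives $2\av{kF}=I+\av{F^3}\ge I$. As $\av{kF}^2\le IJ$, we have $r\ge1/4$. Since $r(\Delta_c)=1/\Delta_c$, it follows that $1/r(0)\le\Delta_c\le4$.

For a smooth potential of finite range with bounded $v'$ and $v''$, the functions $I$ and $J$ are continuous at $\Delta=0$. Then $r(0)=\av{v''^2}_0/\av{v'^2}_0$, and
\be
\alpha_T=e^{-\int_0^{\Delta_c}r\,d\Delta}\ge e^{-4r(0)},\qquad X(0)\ge\frac{\Delta_c\av{kF}^2}{I}\ge\frac{I}{4r(0)} .
\label{lower}
\ee

Take $-v'=\varepsilon F_L$, where $F_L$ is smooth and non-increasing, equal to $e^{-h/2}$ on $[-L,L]$, constant for $h<-L-1$ and zero for $h>L+1$. Choose the two junctions so that $F_L$ and $F_L'$ are $O(e^{-h/2})$ uniformly in $L$. As $\varepsilon\to0$,
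\be
r(0)\to\frac{\int e^hF_L'^2\,dh}{\int e^hF_L^2\,dh}=\frac{L/2+O(1)}{2L+O(1)},
\ee
which tends to $1/4$ as $L\to\infty$. By Eqs.~(\ref{boundT}) and (\ref{lower}), $\alpha_T\to1/e$. By Eq.~(\ref{aL}), $\liminf\alpha_L(0^+)\ge4/(3e)$.

\section{Summary and perspectives}\label{sec_sum}

In high dimension, several features that had been inferred from fits to liquid metal spectra follow from Newton's equations.

\begin{itemize}
\item The shear relaxation at every wavevector is the relaxation of the force on one particle. The same function supplies at least two thirds of the initial value of the longitudinal memory function. The rest is a virial channel, which contains the heat mode and whose weight falls rapidly with $q$. In the quasielastic width, Eq.~(\ref{width}), this accounts for the passage from heat conduction to self diffusion.

\item Structural relaxation is the smaller part of the relaxation strength. Let $c_t$ and $c_\infty$ be the isothermal and instantaneous velocities, and let $c_\alpha^2=[\omega_0^2+M_L(q,\infty)]/Q^2$ describe the response with only the structure frozen. Then Eq.~(\ref{boundL}) reads
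\be
c_\alpha^2(Q)-c_t^2(Q)<\tfrac12\left[c_\infty^2(Q)-c_t^2(Q)\right].
\ee
The remainder relaxes on microscopic times and includes the thermal channel. The fast decay of $K$ alone accounts for at least $\frac23(1-1/e)\simeq42\%$ of the total. These are statements about strengths: the position of the spectral peak also depends on $\omega\tau_\mu$.

\item The structural share decreases monotonically with the wavevector, as \citet{srs} expected and as the alkali data suggest. Its limiting value is $\alpha_T=k_BT/m\Omega_0^2\sigma_c^2$, where $\Omega_0$ is the Einstein frequency and $\sigma_c^2$ is the variance of one coordinate in its cage. Both are single particle quantities, so this relation links coherent and incoherent scattering without adjustable parameters.
\end{itemize}

The results have definite limits. They hold for $d\to\infty$, where $S(Q)$ has no main peak on the scale considered, so they do not describe de Gennes narrowing or umklapp modes. The bounds refer to the point where the two timescales separate. Well below $\ph_d$ there is no sharp plateau, while deep in the arrested phase $K_\infty/K(0)$ tends to one. Section \ref{sec_coll} applies to any pair potential in the stated scaling, but the bounds use convexity and do not cover the Friedel oscillations of real metals. Conduction electrons enter only through the effective potential.

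The most direct test in three dimensions would be to compare the normalized transverse memory function with the normalized single particle one in a simulated alkali metal. A numerical solution of Eq.~(\ref{ladder}) would complete the longitudinal lineshape at small $q$. It also remains open whether the supremum of $\alpha_L$ is exactly $4/(3e)$.

\end{document}
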